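\documentclass[leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rank}{\mathbf r}
\newcommand{\zero}{\operatorname{div}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\un}{\underline{n}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Counting and realizing Weierstrass gap sequences on tropical curves}
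\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sequences that occur as canonical Weierstrass gap sequences on tropical curves of arbitrary genus $g$. We show that there are $4^{g-o(g)}$ of them. We also show that every symmetric numerical semigroup occurs, and more generally every almost symmetric one, including those that occur on no smooth algebraic curve.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\Gamma$ be a tropical curve of genus $g\geq 2$, with canonical divisor $K$ and Baker--Norine rank $\rank$. A positive integer $j$ is a \emph{gap} at $p\in\Gamma$ if $\rank(K-j(p))<\rank(K-(j-1)(p))$, or equivalently if $\rank(j(p))=\rank((j-1)(p))$. Every point has $g$ gaps, and they form an element $\un_K(p)$ of
\[
\mathcal S(g)=\{(n_1,\dots,n_g)\in\ZZ^g \mid 1\leq n_1<\dots<n_g\leq 2g-1\}.
\]
Let $\mathcal G(g)\subseteq \mathcal S(g)$ be the set of sequences obtained as $\Gamma$ and $p$ vary. Let $\mathcal N(g)\subseteq\mathcal S(g)$ be the set of gap sequences of numerical semigroups of genus $g$.

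To describe $\mathcal G(g)$ is the tropical form of Hurwitz's problem on Weierstrass semigroups. For finite graphs, versions of this problem were posed by Kang--Matthews--Peachey \cite{KMP} and by Borz\`i \cite{Bo}. Borz\`i realized the sequences for which the differences between consecutive non-gaps are nonincreasing \cite[Theorem~C]{Bo}. These include the Arf semigroups and some sets that are not semigroups, and their number is $e^{O(\sqrt g)}$. Following a question of Baker \cite[Remark~4.14]{Baker}, Amini and Kawaguchi developed the theory on tropical curves and determined $\mathcal G(g)$ for $g\leq 4$ \cite[Theorem~1.9]{AK}. In that range $\mathcal G(g)$ consists of $\mathcal N(g)$ and, for $g=4$, two further sequences.

Our first result determines the growth rate of $\mathcal G(g)$.

\begin{Theorem}
\label{thm:count}
There is a constant $C$ such that, for all large $g$,
\[
4^{\,g-Cg\log\log g/\log g}\;\leq\;|\mathcal G(g)|\;\leq\;4^g .
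\]
In particular, $\lim_{g\to\infty}|\mathcal G(g)|^{1/g}=4$.
\end{Theorem}

The upper bound only uses $\mathcal G(g)\subseteq\mathcal S(g)$. Thus no restriction on tropical gap sequences is strong enough to lower the exponential growth rate. For algebraic curves the semigroup condition alone does lower it, since $|\mathcal N(g)|^{1/g}$ tends to $(1+\sqrt5)/2$ by a theorem of Zhai \cite{Zhai}. Hence, in contrast with small genus, semigroups make up an exponentially small part of $\mathcal G(g)$.

We next turn to individual sequences. We refer to the terms of any $\un\in\mathcal S(g)$ as its gaps.

\begin{Theorem}
\label{thm:realize}
Let $g\geq 2$ and $\un\in\mathcal S(g)$. Put $F=n_g$ and $m=n_g-n_{g-1}$. Assume the following.
\begin{enumerate}
\item[(a)] If $j>m$ is a gap, then $j-m$ is a gap.
\item[(b)] For $0<j<F$, at least one of $j$ and $F-j$ is a gap.
\end{enumerate}
Then $\un\in\mathcal G(g)$.
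\end{Theorem}

For a numerical semigroup $S$, condition (b) always holds, and (a) says that $m+s\in S$ for all nonzero $s\in S$. Recall that $S$ is \emph{symmetric} if $F=2g-1$, that is, if $j$ and $F-j$ are never both gaps. It is \emph{almost symmetric} \cite{BF} if, whenever $j$ and $F-j$ are both gaps, $j+s\in S$ for all nonzero $s\in S$. Since $F-m$ is a gap, an almost symmetric semigroup satisfies (a), whether or not $m\in S$. We obtain the following.

\begin{Corollary}
\label{cor:symmetric}
The gap sequence of every almost symmetric numerical semigroup of genus $g\geq2$ belongs to $\mathcal G(g)$. In particular, this holds for every symmetric semigroup.
\end{Corollary}

The corresponding statement for smooth algebraic curves is false. In every large genus, St\"ohr constructed symmetric semigroups that are not Weierstrass semigroups \cite[Scholium~3.5]{To94}, in any characteristic \cite{To95}. Amini and Kawaguchi call $p$ a \emph{maximal} Weierstrass point if $\un_K$ is constant on the connected component of $p$ in $\{q\mid \un_K(q)\geq\un_K(p)\}$, the order being coordinatewise. They ask how the set $\mathcal{MG}(g)$ of gap sequences at such points compares with the set $\widetilde{\mathcal G}(g)$ of gap sequences at Weierstrass points of smooth algebraic curves \cite[Question~8.5]{AK}.

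\begin{Corollary}
\label{cor:maximal}
The gap sequence of every symmetric numerical semigroup of genus $g\geq2$ belongs to $\mathcal{MG}(g)$. Hence $\mathcal{MG}(g)\not\subseteq\widetilde{\mathcal G}(g)$ for all large $g$.
\end{Corollary}

We do not prove that $\mathcal N(g)\subseteq\mathcal G(g)$. What is missing concerns only the end of the sequence. Indeed, let $S$ be any numerical semigroup, with smallest nonzero element $e$ and largest gap $F>2e$. Then Theorem~\ref{thm:realize} applies to the set obtained by adding to $S$ all integers strictly between $F-e$ and $F$.

Both theorems also hold for finite graphs (Remark~\ref{rmk:finite}). The proofs are explicit constructions. In each of them, $p$ is joined to a small subgraph by long edges, whose lengths decide the order in which chips placed at $p$ reach the various parts of that subgraph. For Theorem~\ref{thm:count}, a few of these chips turn switches on and off, and each switch produces a long pattern of gaps. For Theorem~\ref{thm:realize}, the chips are sorted by their residues modulo $m$, and the residues $i$ and $F-i$ are treated together.

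\subsection*{Organization of this paper}
Section~\ref{sec:prelim} expresses the rank as a minimum over real potentials and describes the effect of long edges. Theorem~\ref{thm:count} is proved in Section~\ref{sec:count}. Theorem~\ref{thm:realize} and Corollary~\ref{cor:maximal} are proved in Section~\ref{sec:realize}, which is independent of Section~\ref{sec:count}. Section~\ref{sec:questions} contains two questions.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Divisors and ranks}
A tropical curve is a compact connected metric graph, possibly a single point. We have $K=\sum_p(\val(p)-2)(p)$. For a rational function $f$, the coefficient of $\zero(f)$ at $p$ is minus the sum of the outgoing slopes of $f$ at $p$. We write $\deg^+D$ and $\deg^-D$ for the degrees of the positive and negative parts of a divisor $D$, and $\norm D=\deg^+D+\deg^-D$. Put
\[
h^0(D)=\rank(D)+1,\qquad h^1(D)=\rank(K-D)+1,\qquad \Phi(D)=h^0(D)+h^1(D).
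\]
The Riemann--Roch theorem \cite{BN,GK,MZ} states that $h^0(D)-h^1(D)=\deg D-g+1$. So, for given degree and genus, each of $h^0,h^1,\Phi$ determines the others. Also $\Phi(D)\geq|\deg D-g+1|$, and adding a point to $D$ changes $\Phi(D)$ by $\pm1$. The integer $j$ is a gap at $p$ exactly when $\Phi(j(p))<\Phi((j-1)(p))$.

We use two further standard facts.
\begin{itemize}
\item (\cite{HKN,MZ}) For $q\in\Gamma$, every divisor $D$ is equivalent to a unique \emph{$q$-reduced} divisor $D'$. This means that $D'$ is effective outside $q$, and that every nonempty closed connected $A\subseteq\Gamma\smallsetminus\{q\}$ has a boundary point $v$ at which $D'(v)$ is less than the number of directions leaving $A$. One has $|D|\neq\emptyset$ if and only if $D'(q)\geq0$.
\item (Luo \cite{Luo}) If $V$ is the vertex set of a loopless model, then for every $D$ there is an effective divisor $E$ of degree $h^0(D)$, supported on $V$, with $|D-E|=\emptyset$.
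\end{itemize}

\subsection{The rank as a minimum over potentials}
Fix a loopless model with vertex set $V$ and length function $\ell$. A \emph{potential} is a function $\varphi\colon V\to\RR$. For a divisor $D$ and an edge $e=vw$ with interior $e^\circ$, put $\theta_{v,e}(D)=\sum_{x\in e^\circ}D(x)\dist_e(x,w)/\ell(e)$. Define a divisor $D_\varphi$ supported on $V$ by
\begin{equation}
\label{eqn:Dphi}
D_\varphi(v)=D(v)+1+\sum_{e=vw}\fl{\theta_{v,e}(D)+\frac{\varphi(w)-\varphi(v)}{\ell(e)}} .
\end{equation}
We call the term indexed by $e$ the \emph{contribution} of $e$ at $v$. The potential is \emph{generic} if none of the numbers being rounded is an integer. In that case the two contributions of $e$ add up to $\deg(D|_{e^\circ})-1$, so $\deg D_\varphi=\deg D-g+1$. From now on, all potentials are generic.

The next statement is the formula for the rank in terms of nonspecial divisors of degree $g-1$ (\cite[Lemma~2.7]{BN}, \cite{HKN}), written in coordinates.

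\begin{Proposition}
\label{prop:formula}
We have $h^0(D)=\min_\varphi\deg^+D_\varphi$, $h^1(D)=\min_\varphi\deg^-D_\varphi$, and $\Phi(D)=\min_\varphi\norm{D_\varphi}$. The three minima are attained by the same potentials.
\end{Proposition}

\begin{proof}
As $\deg D_\varphi$ is fixed, it is enough to treat $h^0$. For a rational function $f$, the number $\theta_{v,e}(\zero f)$ is the slope of $f$ at $v$ along $e$ minus $(f(w)-f(v))/\ell(e)$. Hence $(D+\zero f)_\varphi=D_{\varphi-f}$, and the set of all $D_\varphi$ depends only on the class of $D$. Also $(D-E)_\varphi=D_\varphi-E$ if $E$ is supported on $V$.

If $D$ is effective, then $D_\varphi(v)\geq1$ at a vertex where $\varphi$ is minimal. So $D_\varphi\leq0$ implies $|D|=\emptyset$. Applying this to $D$ minus the positive part of $D_\varphi$ gives $h^0(D)\leq\deg^+D_\varphi$.

By Luo's theorem, it remains to show that $|D|=\emptyset$ implies $D_\varphi\leq0$ for some $\varphi$. We may assume that $D$ is $v_0$-reduced for some $v_0\in V$. Then $D(v_0)<0$, and each open edge carries at most one chip. Call an edge empty if it carries none. Suppose that $v_0,\dots,v_{i-1}$ have been chosen and that some vertices remain. Let $A$ be the subgraph induced on the remaining vertices, extended along each nonempty edge that leaves it, up to the chip. Applying reducedness to a component of $A$, we find a remaining vertex $v_i$ such that $D(v_i)$ is less than the number of empty edges from $v_i$ to $\{v_0,\dots,v_{i-1}\}$. Now set $\varphi(v_i)=i\varepsilon$ with $\varepsilon>0$ small. At $v_i$ these empty edges contribute $-1$ and all other edges contribute $0$. Thus $D_\varphi\leq0$.
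\end{proof}

\begin{Lemma}
\label{lem:slopes}
For every edge $e=vw$, we have $|\varphi(v)-\varphi(w)|\leq(\norm{D_\varphi}+\norm D+|V|)\,\ell(e)$.
\end{Lemma}

\begin{proof}
Say $\varphi(v)>\varphi(w)$. Sum \eqref{eqn:Dphi} over $W=\{u\mid\varphi(u)\geq\varphi(v)\}$ and use $\fl x\leq x$. The difference quotients of $\varphi$ cancel on edges inside $W$ and are negative on edges leaving $W$. Hence $-\norm{D_\varphi}\leq\norm D+|V|-(\varphi(v)-\varphi(w))/\ell(e)$.
\end{proof}

By a \emph{double edge} we mean two parallel edges of length one whose interiors carry no chips. It contributes an even number at each end. If the values of $\varphi$ at its ends differ by $1/2$, it contributes $-2$ at the higher end and $0$ at the lower end. A \emph{petal} at $o$ is a double edge from $o$ to a new vertex, its \emph{tip}. When $D$ vanishes at a tip, $D_\varphi$ is odd there.

Let $\chi\colon\ZZ\to\{0,1\}$ be the parity function. On the curve formed by $\gamma$ petals at $o$, these observations and Proposition~\ref{prop:formula} give
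\begin{equation}
\label{eqn:flower}
\Phi(t(o))\geq\gamma\quad(t\in\ZZ),\qquad\qquad \Phi(t(o))=\gamma+\chi(t-1)\quad(0\leq t\leq2\gamma).
\end{equation}

\subsection{Long edges}
\label{subsec:wires}
Let $x_0,\dots,x_k$ be points of $\Gamma$, not necessarily distinct, and put $R=\sum_i(x_i)$. Let $\ell_0,\dots,\ell_k>0$ have pairwise irrational ratios. We call $(x_i,\ell_i)$ a \emph{wire}, and say that it \emph{ticks} at the times $\ell_i,2\ell_i,3\ell_i,\dots$. Number all ticks in increasing order, and let $E_s$ be the sum of the points $x_i$ over the first $s$ ticks.

Let $\Gamma'$ be a second curve and $o\in\Gamma'$. Form $\Gamma_\Lambda$ by joining $o$ to each $x_i$ by an edge of length $\Lambda\ell_i$. Its genus is $g(\Gamma)+g(\Gamma')+k$.

\begin{Lemma}
\label{lem:wires}
Let $D$ and $D'$ be divisors on $\Gamma$ and $\Gamma'$. For a divisor $Z$ on $\Gamma$, put
\[
\Psi(Z)=\Phi_\Gamma(D+Z)+\Phi_{\Gamma'}\bigl(D'-\deg(Z+R)\,(o)\bigr).
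\]
For all large $\Lambda$, the following hold on $\Gamma_\Lambda$.
\begin{enumerate}
\item $\Phi(D+D')\leq\Psi(Z)$ whenever $Z=E_t$ or $Z=-R-E_t$ with $t\geq0$.
\item $\Phi(D+D')\geq\Psi(Z)$ for some $Z$ which is as in \textup{(1)} or satisfies $-R\leq Z\leq0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Take models in which $o$ and the $x_i$ are vertices. Given $\varphi$, let $z_i=\fl{(\varphi(o)-\varphi(x_i))/\Lambda\ell_i}$ and $Z=\sum z_i(x_i)$. The $i$-th new edge contributes $z_i$ at $x_i$ and $-z_i-1$ at $o$. So $\norm{(D+D')_\varphi}\geq\Psi(Z)$, with equality if $\varphi$ is optimal on both $\Gamma$ and $\Gamma'$. As $T$ ranges over $\RR\smallsetminus\bigcup\ell_i\ZZ$, the divisor $\sum\fl{T/\ell_i}(x_i)$ ranges over the divisors in (1).

For (1), take such a $Z$ with $\Psi(Z)$ minimal, and a corresponding $T$. Choose optimal potentials on $\Gamma$ and $\Gamma'$, and add $\Lambda T$ to the second. For (2), take an optimal $\varphi$ on $\Gamma_\Lambda$. By (1) and Lemma~\ref{lem:slopes}, the number $T=(\varphi(o)-\varphi(x_0))/\Lambda$ and the oscillation of $\varphi$ on $\Gamma$ are bounded independently of $\Lambda$. Hence $z_i=\fl{T/\ell_i+O(1/\Lambda)}$. The sets $\ell_i\ZZ$ meet only at $0$, so $Z$ has the stated form.
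\end{proof}

\begin{Corollary}
\label{cor:fan}
Suppose that $\Gamma'$ is a single point $p$, and fix $N$. For large $\Lambda$ we have $\Phi_{\Gamma_\Lambda}((k+s)(p))=\Phi_\Gamma(E_s)$ for $0\leq s\leq N$.
\end{Corollary}

\begin{proof}
Here $\Psi(Z)=\Phi_\Gamma(Z)+|s-\deg Z|$. Every $Z$ in Lemma~\ref{lem:wires} satisfies $Z\leq E_s$ or $Z\geq E_s$, so $\Psi(Z)\geq\Phi_\Gamma(E_s)=\Psi(E_s)$.
\end{proof}

Taking $k=1$ and $x_0=x_1$, we see that
\begin{equation}
\label{eqn:shift}
(n_1,\dots,n_g)\in\mathcal G(g)\quad\Longrightarrow\quad(1,n_1+1,\dots,n_g+1)\in\mathcal G(g+1).
\end{equation}

\section{Proof of Theorem~\ref{thm:count}}
\label{sec:count}

We will prescribe the function $j\mapsto\Phi(j(p))$ on many disjoint intervals of a fixed even length $L$. The patterns on these intervals are produced by a small stock of subgraphs, each of which is used many times. The idea of tabulating short patterns once and reusing them is familiar from circuit complexity \cite{Lupanov}.

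A \emph{path} is a function $f\colon\ZZ\to\ZZ$ with $|f(y+1)-f(y)|=1$ for all $y$. A \emph{sparse set} is a nonempty $L$-periodic subset of $\ZZ$ that contains no two consecutive integers. If $P$ is sparse or empty, put
\[
(A_Pf)(y)=\min_{y'\notin P}\bigl(f(y')+|y-y'|\bigr).
\]
Then $A_Pf$ is the path obtained from $f$ by adding $2$ at each local minimum that lies in $P$. Operators of this kind describe ranks on chains of cycles and other twice-marked graphs in the work of Pflueger \cite{Pf17,Pf22} and Pflueger--Solomon \cite{PS}. We need a graph that acts as $A_P$ or as the identity, depending on a single chip.

\subsection{Switches}
Let $P$ be sparse. List its elements increasingly as $(p_i)_{i\in\ZZ}$, so that $p_{i+k}=p_i+L$ for some $k\leq L/2$. Define
\[
\rho_1=\tfrac18,\qquad\rho_{i+1}-\rho_i=p_{i+1}-p_i-\tfrac32,\qquad r_i=\rho_i+\tfrac12(i+k-1),\qquad\mu=L-\tfrac32k .
\]
Then $0<\rho_1<\dots<\rho_k<\mu$ and $\rho_{i+k}=\rho_i+\mu$. Since $r_{i+1}-r_i=p_{i+1}-p_i-1$, there is $\rho\in(0,1)$ with $r_i\equiv\rho+\frac14\pmod1$ for all $i$.

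The \emph{switch} for $P$ has vertices $u,x,w$, an edge $uw$ of length $1$, an edge $ux$ of length $1/2$, and $k$ edges $xw$ of length $\mu$. Let $R_P$ be the sum of the point of $uw$ at distance $\rho$ from $u$ and, for $1\leq i\leq k$, the point of the $i$-th edge $xw$ at distance $\rho_i$ from $x$. Let $q_{\rm on}$ be the midpoint of $ux$. Let $q_{\rm off}$ and $q_{\rm end}$ be the points of $uw$ at distances $1/4$ and $\sqrt2/4$ from $u$. We consider divisors $D$ whose restriction to the switch, away from $u$ and $w$, is
\[
-R_P+a_1(q_{\rm on})+a_2(q_{\rm off})+a_3(q_{\rm end}),\qquad a_1,a_2,a_3\geq0.
\]
The switch is \emph{on} if $a_1=a_2+1$ and $a_3=0$. It is \emph{off} if $a_1=a_2$ or $a_3>0$.

\begin{Lemma}
\label{lem:switch}
Let $b$ be the total contribution of the edges of the switch at $w$, and let $\varphi$ range over the potentials with $D_\varphi(x)=0$. If the switch is off, then $b$ takes every integer value. If it is on, then the values omitted by $b$ form a translate $P^*$ of $P$, which does not depend on $a_1$ and $a_2$.
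\end{Lemma}

\begin{proof}
Put $T=\varphi(u)-\varphi(w)$ and $T'=\varphi(x)-\varphi(w)$. If $\rho_i<T'<\rho_{i+1}$, the edges $xw$ contribute $i-k$ at $w$ and $-i-k$ at $x$. So $D_\varphi(x)=1-i-k+\fl{2(T+a_1/4-T')}$. This vanishes for some $T'\in(\rho_i,\rho_{i+1})$ if and only if $r_i<T+a_1/4<r_{i+1}$. Thus $i$ is a function of $T$, and
\[
b=i-k+\fl{T-\rho+(a_2+\sqrt2a_3)/4}.
\]
If the switch is off, $i$ and the last term never jump at the same $T$, so no value is omitted. If it is on, $b$ is a fixed function of $T+a_1/4$. It jumps by $2$ at each $r_i$, and its other jumps are by $1$. The values omitted at $r_i$ and $r_{i+1}$ differ by $1+r_{i+1}-r_i=p_{i+1}-p_i$.
\end{proof}

\subsection{Chains of switches}
Let $\Sigma$ be a chain of $\nu$ switches, running from left to right, in which the $j$-th switch has vertices $u_{j-1},x_j,u_j$ in the roles of $u,x,w$. Let $\Sigma_j$ be the closed part of the chain from $u_j$ to $u_\nu$. Suppose that each switch is on or off for the divisor $D$. Put $P_j(D)=\emptyset$ if the $j$-th switch is off. If it is on, with omitted set $P_j^*$, put
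\begin{equation}
\label{eqn:Pj}
P_j(D)=P_j^*+\deg(D|_{\Sigma_j})-g(\Sigma_j).
\end{equation}
This set is not affected by chips to the left of the switch.

\begin{Lemma}
\label{lem:chain}
Let $R\geq(u_\nu)$ be an effective divisor on $\Sigma$, and let $\gamma\geq1$. Let $\mathcal E$ be a finite set of divisors $E$ on $\Sigma$ such that each switch is on or off for $E-R$. Then there is a curve $\Gamma\supseteq\Sigma$ of genus $g(\Sigma)+\deg R-1+\gamma$ with the following property. For $E\in\mathcal E$, put
\[
D=E-R,\qquad y=\deg D-g(\Sigma),\qquad h=(A_{P_1(D)}\cdots A_{P_\nu(D)}\chi)(y).
\]
If $h\leq y\leq2\gamma-h-1$, then $\Phi_\Gamma(E)=\gamma+h$.
\end{Lemma}

\begin{proof}
We first show that, for $t\in\ZZ$,
\begin{equation}
\label{eqn:chain}
\Phi_\Sigma(D-t(u_\nu))=\min\Bigl\{\sum_{j=1}^{\nu+1}|y_{j-1}-y_j|\ \Big|\ y_0=y,\ y_{\nu+1}=t-1,\ y_j\notin P_j(D)\ (1\leq j\leq\nu)\Bigr\}.
\end{equation}
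Subtracting $t(u_\nu)$ translates $y$ and all $P_j(D)$ by $-t$, so we may take $t=0$. For a potential $\varphi$, let $y_j+1$ be the sum of $D_\varphi$ over the vertices of $\Sigma_j$, and let $y_j'=y_j+D_\varphi(x_j)$. Then $\norm{D_\varphi}$ is the total variation of the sequence $y_0,y_1',y_1,\dots,y_\nu',y_\nu,-1$. Moreover $y_j=b_j+\deg(D|_{\Sigma_j})-g(\Sigma_j)$, where $b_j$ is the contribution of the $j$-th switch at $u_j$. Potentials on different switches can be chosen independently. By Lemma~\ref{lem:switch}, the possible values of $y_j$ with $y_j'=y_j$ are exactly the integers outside $P_j(D)$. If $y_j'\neq y_j$, some integer in the closed interval between them is outside $P_j(D)$, and replacing both by that integer does not increase the variation. This proves \eqref{eqn:chain}. Since $\chi$ is a path, it follows that
\begin{equation}
\label{eqn:h}
h=\min_{t\in\ZZ}\bigl(\Phi_\Sigma(D-t(u_\nu))+\chi(t-1)\bigr).
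\end{equation}
The minimum is attained at some $t$ with $|y+1-t|\leq h$, and all such $t$ lie in $[0,2\gamma]$.

Now let $\Gamma'$ consist of $\gamma$ petals at $o$. Take wires to the points of $R$, counted with multiplicity: one of length $1$ to $u_\nu$, and the others of length greater than $2\gamma$. Then $E_t=t(u_\nu)$ for $t\leq2\gamma$. We let $\Gamma$ be the resulting curve for large $\Lambda$, and apply Lemma~\ref{lem:wires} to the divisors $E$ and $0$. By \eqref{eqn:flower} and the degree bound for $\Phi_\Sigma$, we have $\Psi(Z)\geq\gamma+y+1>\gamma+h$ if $Z\geq-R$, and $\Psi(-R-E_t)\geq\gamma+|y+1-t|$ for all $t\geq0$. For $|y+1-t|\leq h$ we have $\Psi(-R-E_t)=\gamma+\Phi_\Sigma(D-t(u_\nu))+\chi(t-1)$. The assertion follows from \eqref{eqn:h}.
\end{proof}

\subsection{Paths of small height}
Let $d\geq1$ and $L=2d^2$. Let $\mathcal F$ be the set of $L$-periodic paths $f\colon\ZZ\to\{0,\dots,d\}$ with $f(0)=0$. Diagonalizing the adjacency matrix of the path graph on $d+1$ vertices gives
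\begin{equation}
\label{eqn:paths}
|\mathcal F|=\frac2{d+2}\sum_{i=1}^{d+1}\sin^2\frac{i\pi}{d+2}\,\Bigl(2\cos\frac{i\pi}{d+2}\Bigr)^{L}\geq2^{L-O(\log d)}\qquad(d\to\infty),
\end{equation}
where the estimate uses only the term $i=1$. Let $\mathcal P$ be the family of sparse sets that are, modulo $L$, unions of at most $d$ arithmetic progressions of difference $2$. It is invariant under translation, and $|\mathcal P|\leq L^{2d}$.

\begin{Lemma}
\label{lem:layers}
Every $f\in\mathcal F$ can be written as $A_{Q_r}\cdots A_{Q_1}\chi$ with $r\leq3d$ and $Q_i\in\mathcal P$.
\end{Lemma}

\begin{proof}
Put $f_h(y)=\min(f(y),h+\chi(y-h))$, so that $f_0=\chi$ and $f_d=f$. The set $Y_h=\{y\equiv h\bmod2\mid f(y)\geq h+2\}$ consists of local minima of $f_h$. Raising them by $2$, in any order, gives $f_{h+1}$. The first term $y$ of a maximal progression of difference $2$ in $Y_h$ satisfies $f(y)=h+2$. Hence $Y_0,\dots,Y_{d-1}$ together contain at most $L$ such progressions modulo $L$. Split each $Y_h$ into as few groups of at most $d$ progressions as possible. This gives at most $d+L/d=3d$ sets.
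\end{proof}

\subsection{The construction}
Let $g$ be large, and set
\[
d=\fl{\frac{\log g}{8\log\log g}},\qquad L=2d^2,\qquad M=L+8d,\qquad N=\fl{\frac{g-g^{2/3}}{M/2+6d}}.
\]
Then $|\mathcal P|\leq g^{1/2}$. Choose arbitrary paths $f_c\in\mathcal F$ for $1\leq c<N$. Put $y_c=cM+4d$, which is even. By Lemma~\ref{lem:layers}, the path $y\mapsto f_c(y-y_c)$ equals $A_{Q_{c,r_c}}\cdots A_{Q_{c,1}}\chi$, with $r_c\leq 3d$ and $Q_{c,i}\in\mathcal P$. We call the pairs $(c,i)$ with $1\leq i\leq r_c$ \emph{tasks}, and we call $\fl{\log_2c}$ the \emph{epoch} of $(c,i)$.

Each task will be assigned to a switch, and all tasks of a switch will have the same epoch and the same index $i$. For the task $(c,i)$, the switch is \emph{scheduled} to receive a chip at $q_{\rm on}$ at step $cM+i$, and a chip at $q_{\rm off}$ at step $y_c+L+i$. For the last task of each switch, we use $q_{\rm end}$ in place of $q_{\rm off}$. All these steps are distinct.

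\smallskip
{\bf Step 1: the chain.}
We build $\Sigma$ and $R$ from right to left, starting with a single vertex $u_\nu$ and $R=(u_\nu)$. We treat the epochs in decreasing order, and within an epoch the indices $i$ in increasing order.

Suppose that some tasks $(c,i)$ with the current epoch and index are still unassigned. For each of them, let $\Delta_c$ be the number of chips scheduled before step $y_c$ for the switches built so far, minus the current value of $\deg R+g(\Sigma)$. The sets $Q_{c,i}-\Delta_c$ belong to $\mathcal P$. So one set $P$ occurs for at least a fraction $1/|\mathcal P|$ of these tasks. Attach a switch for $P$ on the left, and assign to it the tasks for which $P$ occurs. Add to $R$ the divisor $R_P+\lambda(w)$, where $w$ is the right end of the new switch and $0\leq\lambda<L$ satisfies $P^*-\lambda=P$.

Each epoch and index requires at most $|\mathcal P|\log N+1$ switches. Each switch adds $O(L)$ to $\deg R$ and to $g(\Sigma)$. So in the end
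\[
J:=\deg R+g(\Sigma)=O(g^{3/5}).
\]

{\bf Step 2: the wires.}
Start with a wire of length $1$ to $u_0$, and go through the scheduled chips in order. For a chip scheduled at step $y$, add a wire to the corresponding point $q_{\rm on}$, $q_{\rm off}$ or $q_{\rm end}$. Choose its length strictly between the times of ticks $y+J-1$ and $y+J$ of the wires already present, keeping all ratios irrational. Then its first tick has number $y+J$, and later wires do not change this. We add $k\leq6dN$ wires in this way. Let $E_s$ be the resulting divisors on $\Sigma$.

Since $\fl{2x}\geq2\fl x$, a wire whose first tick has number $y+J$ has its second tick at a number at least $2(y+J)\geq 2y+J$. The steps of epoch $e$ lie in $(2^eM,2^{e+1}M)$. Hence the wires of epoch $e$ tick only once up to number $2^{e+1}M+J$.

Now let $y_c\leq y\leq y_c+L$, and consider $D=E_{y+J}-R$. We have $\deg D-g(\Sigma)=y$. The switches of later epochs than that of $c$ have received no chips, so they are off. Those of earlier epochs have received a chip at $q_{\rm end}$, so they are off as well. Those of the epoch of $c$ have received exactly the chips scheduled before step $y_c$. Hence the switches that are on are those of the tasks $(c,1),\dots,(c,r_c)$, in this order from right to left. All unscheduled chips lie at $u_0$ or on switches of earlier epochs, which are further to the left. By \eqref{eqn:Pj}, the switch of the task $(c,i)$ therefore has
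\[
P_j(D)=P^*-\lambda+\Delta_c=Q_{c,i}.
\]
So the number $h$ of Lemma~\ref{lem:chain} equals $f_c(y-y_c)$.

\smallskip
{\bf Step 3: counting.}
Put $\gamma=g-J-k+1$, so that $\gamma\geq NM/2+d+1$ for large $g$. For the values of $y$ above, $h\leq d\leq y\leq NM\leq2\gamma-d-1$. We apply Lemma~\ref{lem:chain} to the divisors $E_{y+J}$, and then Corollary~\ref{cor:fan} to the wires of Step~2. This gives a curve of genus $g$ and a point $p$ on it with
\[
\Phi\bigl((k+J+y)(p)\bigr)=\gamma+f_c(y-y_c)\qquad(1\leq c<N,\ \ y_c\leq y\leq y_c+L).
\]
Thus $\un_K(p)$ and the integer $k+J\in[1,g]$ determine all the $f_c$. Since $(N-1)L=2g-O(g/d)$, the estimate \eqref{eqn:paths} yields
\[
|\mathcal G(g)|\geq|\mathcal F|^{N-1}/g\geq4^{\,g-O(g/d)}.
\]
Finally $|\mathcal G(g)|\leq|\mathcal S(g)|=\binom{2g-1}{g}\leq4^g$. This proves Theorem~\ref{thm:count}. \qed

\section{Proofs of Theorem~\ref{thm:realize} and Corollary~\ref{cor:maximal}}
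\label{sec:realize}

Let $\un$ be as in Theorem~\ref{thm:realize}. There is no gap strictly between $F-m$ and $F$. So $1,\dots,m-1$ are gaps by (b), and $m-1\leq F-m$.

Suppose first that every integer in $[m,F-m]$ is a gap. Then $\un=(1,\dots,g-1,g+m-1)$ with $g\geq m$. Join two vertices $p$ and $o$ by $m$ edges of length one, and attach a petal at $o$. This curve has genus $m$. The divisor $(m-1)(p)$ is $o$-reduced, so it has rank $0$, and $K=(m-2)(p)+m(o)\sim(2m-2)(p)$. Hence the gaps at $p$ are $1,\dots,m-1,2m-1$. Applying \eqref{eqn:shift} $g-m$ times gives $\un$.

From now on we assume that $[m,F-m]$ contains a non-gap.

\subsection{Strands}
Write $F=km+a$ with $0\leq a<m$. Then $k\geq2$. A residue class $i\in\{0,\dots,m-1\}$ has $k_i+1$ elements in $[0,F]$, where $k_i=k$ for $i\leq a$ and $k_i=k-1$ for $i>a$. Of these, $k_i-1$ lie in $[m,F-m]$. We call the class \emph{idle} if $k_i=1$.

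A \emph{strand} $\sigma$ is an orbit of the involution $i\mapsto F-i$ on the non-idle classes. It is a single class or a pair of classes, and $k_i$ takes a constant value $k_\sigma$ on it. List the integers of $[m,F-m]$ that belong to $\sigma$ in increasing order, and write $0$ for a gap and $1$ for a non-gap. This gives a nonempty word $w_\sigma$.

By (a), within one class the zeros precede the ones. The map $j\mapsto F-j$ reverses the list, and by (b) it sends each $1$ to a $0$. So $w_\sigma$ has one of the four forms in the left column below, with $x\geq y\geq0$ and $b\geq1$. The right column is explained in Section~\ref{subsec:core}.
\begin{equation}
\label{eqn:table}
\begin{array}{l|l}
w_\sigma&\text{traps}\\ \hline
0^{x+1}&\Theta(x,1,0)\\
0^{x+1}1^{y+1}&\Theta(x,2,y)\\
(00)^x(10)^b(11)^y&\Theta(2x,2b,2y)\\
(00)^x(01)^b(11)^y&\text{two copies of }\Theta(x,b,y)
\end{array}
\end{equation}
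For a single class we use the first two rows. For a pair we read $w_\sigma$ two letters at a time, and use the first two rows only if neither $10$ nor $01$ appears in this reading.

Let $\gamma_\sigma$ be the number of zeros in $w_\sigma$, so that $g=m+\sum\gamma_\sigma$. Let $u_\sigma(z)$ be the number of ones among the first $z$ letters. Let $\kappa_\sigma(z)$ be $u_\sigma(z)$ plus the number of zeros among the remaining letters. Note that $\kappa_\sigma$ changes by $\pm1$ at each step.

Let $h^0_{\un}(j)$ be the number of non-gaps in $[0,j]$, let $h^1_{\un}(j)$ be the number of gaps greater than $j$, and let $\Phi_{\un}=h^0_{\un}+h^1_{\un}$. Then $h^0_{\un}(j)-h^1_{\un}(j)=j-g+1$. For $m-1\leq j\leq F-m$, let $\zeta_\sigma(j)$ be the number of integers of $[m,j]$ that belong to $\sigma$. We have
\begin{equation}
\label{eqn:target}
\sum_\sigma\zeta_\sigma(j)=j-m+1,\qquad h^0_{\un}(j)=1+\sum_\sigma u_\sigma(\zeta_\sigma(j)),\qquad\Phi_{\un}(j)=2+\sum_\sigma\kappa_\sigma(\zeta_\sigma(j)).
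\end{equation}

\subsection{The core}
\label{subsec:core}
For $x\geq y\geq0$ and $b\geq1$, the \emph{trap} $\Theta(x,b,y)$ has three vertices: an \emph{inlet} $t$, a vertex $t'$, and an \emph{outlet} $o$. It has edges $to$ and $t'o$ of length $1$, together with $y$ edges $tt'$ of length $b$ and $x-y$ edges $tt'$ of length $b+1$. Its genus is $x$. Its \emph{output} for a potential is the total contribution of its edges at $o$.

\begin{Lemma}
\label{lem:trap}
Let $D=z(t)$ on $\Theta(x,b,y)$.
\begin{enumerate}
\item The output equals $z-x-D_\varphi(t)-D_\varphi(t')$. If $0\leq z\leq x+b+y$, then
\[
|D_\varphi(t)|+|D_\varphi(t')|\geq\dist(z,[x,x+b]).
\]
\item For each integer $0\leq e\leq b$, there is a potential with output $e$ such that $D_\varphi(t)=z-x-e$, $D_\varphi(t')=0$ and $\varphi(t)-\varphi(o)=e+\frac12$.
\item There is a potential with output $b+1$ such that $D_\varphi(t)=z-(x+b+y+1)$ and $D_\varphi(t')=y$.
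\end{enumerate}
\end{Lemma}

\begin{proof}
Put $U=\varphi(t)-\varphi(o)$ and $U'=\varphi(t')-\varphi(o)$. Let $S$ be the sum of $\fl{(U-U')/\ell}$ over the lengths $\ell$ of the $x$ edges $tt'$. The output is $\fl U+\fl{U'}$, and
\[
D_\varphi(t)=z-x-S-\fl U,\qquad D_\varphi(t')=S-\fl{U'}.
\]
Hence $D_\varphi(t)-D_\varphi(t')=z-H$, where $H=x+2S+\fl U-\fl{U'}$. If $U-U'<0$, then $H\leq-x$. If $0\leq U-U'\leq b$, then $S=0$ by genericity, and $x\leq H\leq x+b$. If $U-U'>b$, then $H\geq x+b+2y$. In each case $|z-H|\geq\dist(z,[x,x+b])$ for $0\leq z\leq x+b+y$. This proves (1). For (2), take $U=e+\frac12$, with $U'=\frac14$ if $e<b$ and $U'=\frac34$ if $e=b$. For (3), take $U=b+\frac54$ and $U'=\frac12$.
\end{proof}

To each strand we attach a \emph{block}, built from the traps in \eqref{eqn:table}. Let $(X,B,Y)$ be the sum of the parameter triples of these traps, and put $\pi=\lceil B/2\rceil-1$. A block has three marked vertices, called its \emph{entry}, its \emph{centre} $c$ and its \emph{exit}, and it carries $\pi$ petals at $c$.
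\begin{itemize}
\item In the first three rows, the entry, the centre and the exit are all equal to the outlet of the trap. For $i\in\sigma$, we let $t_i$ be the inlet.
\item In the last row, the entry $o_1$ and the exit $o_2$ are the outlets of the two traps, and each is joined to $c$ by an edge of length $1$. We call this block \emph{split}. The two classes $i\in\sigma$ get different inlets $t_i$. Within the block we index them by $1$ and $2$, like their outlets.
\end{itemize}
In every case $w_\sigma$ has length $X+B+Y$, and the block has genus $X+\pi=\gamma_\sigma-1$.

Place the blocks in a row, and join the exit of each to the entry of the next by a double edge. In the same way, join a new vertex $v_-$ to the first entry, and the last exit to a new vertex $v_+$. We call these double edges \emph{links}. The resulting curve is the \emph{core}. Its genus is $1+\sum\gamma_\sigma=g-m+1$.

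An \emph{input} is a divisor $Z=\sum z_i(t_i)$, summed over the non-idle classes, such that $0\leq z_i\leq k_i-1$, and $z_i=z_{i'}$ whenever $t_i=t_{i'}$. We put $z_\sigma=\sum_{i\in\sigma}z_i$. The largest input is $Z_0=\sum(k_i-1)(t_i)$, of degree $F-2m+1$.

\begin{Lemma}
\label{lem:core}
The following hold on the core.
\begin{enumerate}
\item Every input satisfies $\Phi(Z)\geq2+\sum\kappa_\sigma(z_\sigma)$.
\item Let $Z$ be an input with $z_2-z_1\in\{0,1\}$ in each split block. Then there is a potential with $\deg^+Z_\varphi=1+\sum u_\sigma(z_\sigma)$, such that $\varphi(t_2)<\varphi(t_1)$ in each split block with $x\leq z_1<z_2\leq x+b$.
\item There is an inlet $t$ with $h^1(Z_0+(t))=0$.
\item There is a rational function $f$ with $K+\zero(f)\geq Z_0$, such that $f(v_-)=0$ and $f(t_1)=f(t_2)$ in each split block.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider one block. Write $z=z_\sigma$, and let $e$ be the integer of $[0,B]$ nearest to $z-X$. Except in the third row, $w_\sigma$ consists of $X$ zeros, then $B$ alternating letters starting with $0$, then $Y$ ones. In the third row the same holds after replacing each $10$ by $01$. This does not change $u_\sigma(z)$ or $\kappa_\sigma(z)$, because $z$ is even there. Hence
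\begin{equation}
\label{eqn:ukappa}
u_\sigma(z)=\fl{e/2}+\max(z-X-B,0),\qquad\kappa_\sigma(z)=\pi+|z-X-e|+\chi(e+1).
\end{equation}

(1) The coefficients of $Z_\varphi$ at $v_-$, at $v_+$ and at the tips of the petals are odd. Consider the other vertices of a block. By Lemma~\ref{lem:trap}(1), the absolute values of their coefficients add up to at least $\dist(z,[X,X+B])=|z-X-e|$. Links and petals contribute even numbers, so the sum of these coefficients is congruent to $z-X+1$ modulo $2$. If $e$ is even, this parity improves the lower bound by one. So each block contributes at least $\kappa_\sigma(z)$ to $\norm{Z_\varphi}$.

(2) We may choose $\varphi$ independently, up to constants, on the blocks and the links. Let it drop by $1/2$ along each link, going from $v_-$ to $v_+$. Then $Z_\varphi(v_-)=-1$ and $Z_\varphi(v_+)=1$. The link before a block contributes $0$ at its entry, and the link after it contributes $-2$ at its exit.

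In a block that is not split, use Lemma~\ref{lem:trap}(2) with output $e$. In a split block, use it with the outputs $e_1,e_2\in[0,b]$ nearest to $z_1-x$ and $z_2-x$. Since $z_2-z_1\in\{0,1\}$, we have $e_1+e_2=e$. In the split case also set
\[
\varphi(o_1)-\varphi(c)=e_1+\tfrac34,\qquad\varphi(o_2)-\varphi(c)=e_2-\tfrac74 .
\]
Then $Z_\varphi(o_1)=Z_\varphi(o_2)=0$ and $\varphi(t_1)-\varphi(t_2)=2(e_1-e_2)+\frac52>0$.

In all cases, the inlets contribute $\max(z-X-B,0)$ to $\deg^+Z_\varphi$, and the coefficient at $c$ is $e-1$ before the petals are counted. Put $\max(\lceil e/2\rceil-1,0)$ of the tips at height $\varphi(c)-\frac12$, and the other tips at height $\varphi(c)+\frac12$. The low tips have coefficient $1$ and the high tips have coefficient $-1$. Together with $c$, they contribute $\fl{e/2}$ to $\deg^+Z_\varphi$. Now use \eqref{eqn:ukappa}.

(3) Some word $w_\sigma$ contains a $1$, and then $B$ is even. Let $t$ be an inlet of this block. We choose a potential for $Z_0+(t)$. Use Lemma~\ref{lem:trap}(3) on the trap of $t$, and Lemma~\ref{lem:trap}(2) with the largest output on every other trap. Put all tips at height $\varphi(c)-\frac12$. Let $\varphi$ drop by $1/2$ along each link, going away from the block of $t$. In split blocks, choose $\varphi(o_1)-\varphi(c)$ and $\varphi(o_2)-\varphi(c)$ so that the coefficients at $o_1$ and $o_2$ vanish. The coefficient at the centre is then $1+(B+1)-4-2\pi=0$ in the block of $t$, and $1+B-2-2\pi\geq0$ in every other block. All remaining coefficients are nonnegative as well.

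(4) Let $f$ be zero on the links. On each trap $\Theta(x,b,y)$, put $f(o)=0$, $f(t')=1$ and $f(t)=b+1$. On the edges of length $b+1$, let $f$ rise from $t'$ with slope $1$ and then stay constant. In a split block, put $f(c)=1-b$. Let $f$ be constant on the petals and linear on all remaining edges.

On a trap, $K+\zero(f)$ has coefficient $(x-1)+(1-x)=0$ at $t'$ and $(x-1)+y+(b+1)=x+b+y=Z_0(t)$ at $t$. It is nonnegative inside the edges. The trap adds $-(b+2)$ to $\zero(f)$ at its outlet. In a block that is not split, $K(c)=4+2\pi\geq B+2$. In a split block, the coefficient is $3+(b-1)-(b+2)=0$ at each outlet, and $2\pi-2(b-1)=0$ at $c$.
\end{proof}

\subsection{The curve}
For each pair $\sigma$, choose a small number $\delta_\sigma>0$. The pairs inside $\{0,\dots,a\}$ are nested, and so are those inside $\{a+1,\dots,m-1\}$. In each of these two ranges, we require $\delta_\sigma$ to decrease strictly from the outer pairs to the inner ones. Put $\lambda_\sigma=(1-(2k_\sigma+1)\delta_\sigma)/k_\sigma$. For an integer $r$, define
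\[
\tau_\sigma(r)=r/k_\sigma\quad\text{for a single class},\qquad\tau_\sigma(r)=\lceil r/2\rceil\lambda_\sigma+(r+1)\delta_\sigma\quad\text{for a pair}.
\]
If $j$ is the $r$-th integer of $[m,F-m]$ in $\sigma$, put $\tau(j)=\tau_\sigma(r)$. Also put $\tau(m-1)=\frac1{2k}$ and $\tau(F-m+1)=1-\frac1{2k}$.

If the $\delta_\sigma$ are small, then \emph{$\tau$ is strictly increasing}. Indeed, for a pair and $0<q<k_\sigma$,
\[
\tau_\sigma(2q-1)=\frac{q-q\delta_\sigma}{k_\sigma},\qquad\tau_\sigma(2q)=\frac{q+(k_\sigma-q)\delta_\sigma}{k_\sigma}.
\]
So $\tau$ is increasing and close to $\frac qk$ on $[qm,qm+a]$. It is increasing and close to $\frac q{k-1}$ on $[qm+a+1,qm+m-1]$. Finally $\frac qk<\frac q{k-1}<\frac{q+1}k$ for $0<q<k-1$.

Fix the $\delta_\sigma$ small in terms of $\un$, and then take $\varepsilon>0$ much smaller. Multiply all lengths in the core by $\varepsilon$. For an idle class, put $t_i=v_-$. With $f$ as in Lemma~\ref{lem:core}(4), we form $\Gamma$ by joining a new vertex $p$ to the core as follows.
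\begin{itemize}
\item If $i$ is idle or forms a strand by itself, join $p$ to $t_i$ by an edge of length $(1-\varepsilon f(t_i))/k_i$.
\item If $\sigma$ is a pair, join $p$ to a new vertex $s_\sigma$ by an edge of length $\delta_\sigma$. For both $i\in\sigma$, join $s_\sigma$ to $t_i$ by an edge of length $\lambda_\sigma'=\lambda_\sigma-\varepsilon f(t_i)/k_\sigma$. These two lengths are equal.
\end{itemize}
Thus each of the $m$ classes has an edge ending at $t_i$, and $\Gamma$ has genus $g$.

Let $D=j(p)$, and let $\varphi$ be a potential with $\varphi(v_-)=0$. Put $T=\varphi(p)$. Let $z_i$ be the contribution at $t_i$ of the edge of the class $i$, and put $Z=\sum_iz_i(t_i)$ and $z_\sigma=\sum_{i\in\sigma}z_i$. Put $\alpha_\sigma=\fl{(T-\varphi(s_\sigma))/\delta_\sigma}-1$ for a pair, and $\alpha_\sigma=z_\sigma$ for a single class. Then \eqref{eqn:Dphi} gives
\begin{equation}
\label{eqn:coefficients}
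D_\varphi(p)=j-m+1-\sum_\sigma\alpha_\sigma-\sum_{i\text{ idle}}z_i,\qquad D_\varphi(s_\sigma)=\alpha_\sigma-z_\sigma,\qquad D_\varphi=Z_\varphi\ \text{on the core}.
\end{equation}
In particular, the coefficients outside the core add up to $j-m+1-\deg Z$.

\begin{Lemma}
\label{lem:lower}
For $m-1\leq j\leq F-m$, we have $h^0(j(p))\geq h^0_{\un}(j)$.
\end{Lemma}

\begin{proof}
Let $\varphi$ be optimal. By Riemann--Roch, it suffices to prove the inequality for any one of $h^0$, $h^1$ and $\Phi$. By Lemma~\ref{lem:slopes}, we have $\varphi=O(\varepsilon)$ on the core and $\varphi(s_\sigma)=T+O(\delta_\sigma)$, with constants that depend only on $\un$.

\smallskip
{\bf Case 1:} $T<\frac1{2k}$. Then all $z_i\leq0$. Either $\deg Z\leq-1$, or $Z=0$ and $\deg^+Z_\varphi\geq h^0(0)=1$. In both cases $\deg^+D_\varphi\geq j-m+2\geq h^0_{\un}(j)$.

\smallskip
{\bf Case 2:} $T>1-\frac1{2k}$. Then all $z_i\geq k_i-1$. Either $\deg Z>\deg Z_0$, or $Z=Z_0$ and $\deg^-Z_\varphi\geq h^1(Z_0)\geq1$ by Lemma~\ref{lem:core}(4). In both cases $\deg^-D_\varphi\geq F-m-j+1\geq h^1_{\un}(j)$.

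\smallskip
{\bf Case 3:} $\frac1{2k}\leq T\leq1-\frac1{2k}$. Then $0\leq z_i\leq k_i-1$, so $z_i=0$ for idle classes. Two classes with the same inlet have parallel edges of equal length. Hence $Z$ is an input. We claim that, for $r$ between $1$ and the length of $w_\sigma$,
\begin{align*}
\min(\alpha_\sigma,z_\sigma)\geq r&\quad\Longrightarrow\quad T>\tau_\sigma(r)-O(\varepsilon),\\
\max(\alpha_\sigma,z_\sigma)<r&\quad\Longrightarrow\quad T<\tau_\sigma(r)+O(\varepsilon).
\end{align*}
This is clear for a single class. For a pair, $z_\sigma\geq r$ gives $z_i\geq\lceil r/2\rceil$ for some $i\in\sigma$, so $\varphi(s_\sigma)>\lceil r/2\rceil\lambda_\sigma-O(\varepsilon)$. Also $\alpha_\sigma\geq r$ gives $T-\varphi(s_\sigma)>(r+1)\delta_\sigma$. Adding these proves the first implication. For the second, $z_\sigma<r$ gives $z_i<\lceil r/2\rceil$ for some $i\in\sigma$, and both estimates are reversed.

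Call the $r$-th integer of $[m,F-m]$ in $\sigma$ \emph{early} if $\min(\alpha_\sigma,z_\sigma)\geq r$, and \emph{late} if $\max(\alpha_\sigma,z_\sigma)<r$. Since $\tau$ is strictly increasing and $\varepsilon$ is small, every early integer is less than every late one. Let $j'$ be the largest early integer, or $m-1$ if there is none. Then $\zeta_\sigma=\zeta_\sigma(j')$ lies between $\alpha_\sigma$ and $z_\sigma$ for every $\sigma$. Therefore
\[
|\alpha_\sigma-z_\sigma|+\kappa_\sigma(z_\sigma)\geq|\alpha_\sigma-\zeta_\sigma|+\kappa_\sigma(\zeta_\sigma).
\]
By \eqref{eqn:coefficients}, Lemma~\ref{lem:core}(1) and \eqref{eqn:target}, we get
\[
\norm{D_\varphi}\geq\Bigl|j-m+1-\sum\alpha_\sigma\Bigr|+\sum|\alpha_\sigma-\zeta_\sigma|+2+\sum\kappa_\sigma(\zeta_\sigma)\geq|j-j'|+\Phi_{\un}(j')\geq\Phi_{\un}(j).\qedhere
\]
\end{proof}

\begin{Lemma}
\label{lem:upper}
For $m-1\leq j\leq F-m$, we have $h^0(j(p))\leq h^0_{\un}(j)$.
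\end{Lemma}

\begin{proof}
Write $\zeta_\sigma=\zeta_\sigma(j)$. We first choose an input. Put $z_\sigma=\zeta_\sigma$, unless $\sigma$ is a pair and $\zeta_\sigma$ is odd. In that case look at the letters of $w_\sigma$ in positions $\zeta_\sigma$ and $\zeta_\sigma+1$, and put
\[
z_\sigma=\zeta_\sigma-1\ \text{ for $10$ or $11$},\qquad z_\sigma=\zeta_\sigma+1\ \text{ for $00$},\qquad z_\sigma=\zeta_\sigma\ \text{ for $01$}.
\]
In all cases
\begin{equation}
\label{eqn:u}
\max(\zeta_\sigma-z_\sigma,0)+u_\sigma(z_\sigma)=u_\sigma(\zeta_\sigma).
\end{equation}
For a pair with $z_\sigma$ even, divide $z_\sigma$ equally between the two classes. For a pair with $z_\sigma=2q-1$, the block is split and $x<q\leq x+b$, and we take $z_1=q-1$ and $z_2=q$.

On the core, take the potential of Lemma~\ref{lem:core}(2) for this input, multiplied by $\varepsilon$ and normalized by $\varphi(v_-)=0$. Fix $T=\varphi(p)$ strictly between $\tau(j)$ and $\tau(j+1)$, independently of $\varepsilon$. Then the edges of the idle classes contribute $0$ on the core, and the edge of a single class contributes $\zeta_\sigma$.

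Let $\sigma$ be a pair. We have $\alpha_\sigma=\zeta_\sigma$ exactly when $\varphi(s_\sigma)$ lies in the open interval
\[
I=\bigl(T-(\zeta_\sigma+2)\delta_\sigma,\ T-(\zeta_\sigma+1)\delta_\sigma\bigr).
\]
We use $\tau_\sigma(\zeta_\sigma)<T<\tau_\sigma(\zeta_\sigma+1)$. This holds also at the two ends of $w_\sigma$, since $\tau_\sigma(0)=\delta_\sigma$ and $\tau_\sigma(2k_\sigma-1)=1-\delta_\sigma$.

If $\zeta_\sigma=2q$, then $I$ meets $(q\lambda_\sigma,(q+1)\lambda_\sigma)$, and we choose $\varphi(s_\sigma)$ in the intersection. If $\zeta_\sigma=2q-1$, then $I$ contains $q\lambda_\sigma$. A fixed point of $I$ below $q\lambda_\sigma$ makes both edges contribute $q-1$, and a fixed point above it makes both contribute $q$. In the remaining case $01$ we have $\varphi(t_2)<\varphi(t_1)$, and we choose $\varphi(s_\sigma)$ strictly between $q\lambda_\sigma'+\varphi(t_2)$ and $q\lambda_\sigma'+\varphi(t_1)$. This point lies in $I$ for small $\varepsilon$, and the contributions are $q-1$ at $t_1$ and $q$ at $t_2$.

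We have now arranged that $\alpha_\sigma=\zeta_\sigma$ for all $\sigma$ and that $Z$ is the chosen input. By \eqref{eqn:coefficients}, \eqref{eqn:u} and \eqref{eqn:target}, we have $D_\varphi(p)=0$ and $\deg^+D_\varphi=1+\sum u_\sigma(\zeta_\sigma)=h^0_{\un}(j)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:realize}}
By Lemmas~\ref{lem:lower} and~\ref{lem:upper}, $h^0(j(p))=h^0_{\un}(j)$ for $m-1\leq j\leq F-m$. In particular $h^0((m-1)(p))=1$. So the gaps at $p$ up to $F-m$ are $n_1,\dots,n_{g-1}$. It remains to see that $F$ is a gap at $p$.

Consider the function $\varepsilon f$ on the scaled core. Extend it to $\Gamma$ so that it increases toward $p$, with slope $k_i$ on the edge of the class $i$ and slope $2k_\sigma+1$ on the edge $s_\sigma p$. By the choice of lengths, all these extensions take the value $1$ at $p$. We obtain a rational function $\tilde f$ on $\Gamma$. At $t_i$, the edge of the class $i$ adds $1$ to the canonical divisor and $-k_i$ to the divisor of the function. So $K+\zero(\tilde f)$ is effective on the core, by Lemma~\ref{lem:core}(4). Its coefficient at $s_\sigma$ is $1+2k_\sigma-(2k_\sigma+1)=0$, and its coefficient at $p$ is $\sum_i(k_i+1)-2=F-1$. Hence $h^1((F-1)(p))\geq1$.

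Now let $D=F(p)$. Take $T=1+\frac1{2k}$ and $\varphi(s_\sigma)=T-(2k_\sigma+\frac32)\delta_\sigma$. On the core, take a potential with $(Z_0+(t))_\varphi\geq0$, which exists by Lemma~\ref{lem:core}(3), multiplied by $\varepsilon$. Then $z_i=k_i$ for all $i$ and $\alpha_\sigma=z_\sigma$ for all $\sigma$. By \eqref{eqn:coefficients}, $D_\varphi$ vanishes outside the core. It is effective on the core because $Z\geq Z_0+(t)$. Hence $h^1(F(p))=0$. Thus $F$ is a gap, and $\un_K(p)=\un$. \qed

\subsection{Proof of Corollary~\ref{cor:maximal}}
Let $\un$ be the gap sequence of a symmetric semigroup. By Corollary~\ref{cor:symmetric}, $\un=\un_K(p)$ for a point $p$ on some curve $\Gamma$. Any point $q$ with $\un_K(q)\geq\un$ has $2g-1$ as a gap, so $(2g-2)(q)\sim K\sim(2g-2)(p)$. The map $q\mapsto[(q)-(p)]$ to the Jacobian torus is continuous \cite{MZ}, and this torus has finitely many points of order dividing $2g-2$. So the map is constant on the component of $p$ in $\{q\mid\un_K(q)\geq\un\}$. All points of that component are therefore linearly equivalent to $p$, and have gap sequence $\un$. Hence $p$ is maximal. The second assertion follows from St\"ohr's examples \cite{To94,To95}. \qed

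\begin{Remark}
\label{rmk:finite}
All lengths above can be taken rational. This is clear for $\delta_\sigma$ and $\varepsilon$. The proof of Lemma~\ref{lem:wires} only uses that the ticks up to a bounded time are distinct, so the $\ell_i$ may be replaced by nearby rational numbers. In the same way, only finitely many values of $a_3$ occur in Section~\ref{sec:count}, so $\sqrt2$ may be replaced by a nearby rational number with large denominator. After scaling and subdividing, we obtain simple graphs with all edges of length one. On such a graph, the rank of a divisor supported on the vertices equals its rank on the metric graph \cite{HKN,Luo}. Hence Theorems~\ref{thm:count} and~\ref{thm:realize} hold for the rank Weierstrass sets of finite simple graphs studied in \cite{Bo,KMP}.
\end{Remark}

\section{Questions}
\label{sec:questions}

The construction of Section~\ref{sec:realize} prescribes the gaps up to $F-m$ and then places a single further gap at $F$. It does not treat semigroups with several gaps in the last period.

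\begin{Question}
Is $\mathcal N(g)\subseteq\mathcal G(g)$ for every $g$?
\end{Question}

The sequences constructed in Section~\ref{sec:count} begin with a run of gaps that is at least as long as the number of wires added in Step~2. We do not know whether a loss of this kind is necessary.

\begin{Question}
What is the order of growth of $\log\bigl(4^g/|\mathcal G(g)|\bigr)$? Is it $g^{1-o(1)}$?
\end{Question}

\end{document}
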